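# All-loop real-time effective theory of the waterfall in hybrid inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the backreaction of the waterfall fluctuations on the inflaton in real time, to all orders in the loop expansion, for a fast waterfall. Each in-in Feynman graph reduces to a single Schwinger-parameter integral. Its integrand is the usual Euclidean one times $e^{-T}$, where $T$ is the torsional rigidity of the graph. The resulting force is real and analytic through the critical point at every order. A sharp inequality for $T$ gives the late-time behaviour of every graph, and the classical approximation emerges order by order. We derive the constraints for small backreaction, and find that the one-loop bound $m/g>M/(4\sqrt\pi)$ of Gong and Mylova is neither necessary nor sufficient.

## 1 Introduction

Inflation explains the homogeneity of the universe and the origin of its structure, and any model of it must also say how it ends. In hybrid inflation [1] the inflaton $\phi$ controls the mass of a second field $\chi$. At a critical value of $\phi$ this waterfall field turns tachyonic, and its growth terminates inflation. Most studies of this stage assume that the fluctuations of $\chi$ become classical before they disturb the inflaton.

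The linear stage is well understood. The mode functions are Airy functions [3, 4, 5], and they have been used to estimate when the stage ends [4, 6, 7]. Beyond it there are classical simulations and numerically solved truncations of the quantum equations [8, 9]. Counting powers of the occupation number explains why classical evolution should apply [10, 11].

Gong and Mylova [2] posed the question in effective field theory (EFT). They integrated out $\chi$ at one loop, treating its mass as constant, and concluded that the classical approximation requires
$$\frac mg>\frac{M}{4\sqrt\pi}.\tag{1}$$
Here $m$ is the inflaton mass, $M$ the waterfall mass parameter and $g$ the coupling between the fields. Their potential is singular at the critical point and complex beyond it, so the inflaton and the Hubble parameter become complex too. Such an imaginary part measures the decay of a localized state [12]. It is not a force on an expectation value.

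Our aim is to remove both the constant-mass and the one-loop approximations. We obtain a closed formula for every real-time graph, valid before, at and after the critical point. We then find the late-time behaviour of every graph and use it to replace (1).

Three ingredients are borrowed. Rotating the in-in contour onto a vertical line is a known device for inflationary correlators [13]. The heat kernel in a linear potential goes back to Avron and Herbst [14]. Torsional rigidity of metric graphs was studied by Mugnolo and Plümer [15]. To our knowledge the all-loop formula (8), the inequality (9) and the asymptotic formula (13) are new.

Section 2 sets up the model. Section 3 presents the all-loop results, Section 4 derives the constraints, and Section 5 gives examples. We conclude in Section 6. The proofs are in the appendices.

## 2 Hybrid inflation

### 2.1 The model

The potential is
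$$V=\frac12m^2\phi^2+\frac\lambda4\Big(\frac{M^2}\lambda-\chi^2\Big)^2+\frac12g^2\phi^2\chi^2 .\tag{2}$$
The waterfall mass squared $M_{\rm eff}^2=g^2\phi^2-M^2$ vanishes at $\phi_c=M/g$. Inflation prepares a state with $\langle\chi\rangle=0$, and a homogeneous inflaton obeys
$$\ddot\phi+3H\dot\phi+m^2\phi+g^2\phi\langle\chi^2\rangle=0 .\tag{3}$$
The backreaction is therefore determined by the renormalized variance $\langle\chi^2\rangle$.

### 2.2 The fast waterfall

Let the inflaton cross $\phi_c$ at $t=0$ with speed $v$. Near the crossing $M_{\rm eff}^2=-\mu^3t$, where
$$\mu^3=2gMv,\qquad\text{or}\qquad\mu^3=\frac{2M^2m^2}{3H}\ \text{ in slow roll}.\tag{4}$$
Standard hybrid inflation has $H\ll\mu\ll M$. We work to leading order in $H/\mu$ and $\mu/M$, which requires $Ht\ll1$ and $|M_{\rm eff}^2|(\mu t)^{3/2}\ll M^2$. The mild waterfall, $\mu\lesssim H$, is not covered.

We set $\mu=1$, restoring it in final results, and define $b=gM/\mu$. With $\varphi$ the inflaton fluctuation, the Lagrangian is
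$$\mathcal L=-\frac12(\partial\chi)^2+\frac12t\chi^2-\frac12(\partial\varphi)^2-\frac12m^2\varphi^2-b\,\varphi\chi^2-\frac\lambda4\chi^4 .\tag{5}$$
The state is the adiabatic vacuum at $t\to-\infty$, with waterfall modes
$$f_k(t)=\sqrt{\pi/2}\,\big[\mathrm{Bi}+i\,\mathrm{Ai}\big](t-k^2).\tag{6}$$
We use dimensional regularization with $\overline{\rm MS}$ scale $\Lambda$, and take $m>0$.

## 3 Effective force

### 3.1 Feynman rules

The variance is a sum over connected graphs $G$ with a root vertex, where $\chi^2$ is inserted. Each graph carries its usual Euclidean symmetry factor, a factor $-6\lambda$ per quartic vertex, and a factor $-2b$ per cubic vertex. The remaining amplitude, summed over all Schwinger–Keldysh labels, is called $I_G(t)$. Let $L$ be the number of loops.

Give each line $e$ a length $s_e$. Let $\ell$ and $\ell_\varphi$ be the total lengths of the waterfall and inflaton lines. Let $U$ be the first Symanzik polynomial, the sum over spanning trees of the product of the lengths outside the tree.

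On the resulting metric graph, let $w$ be the continuous function with $-w''=1$ on waterfall lines and $w''=0$ on inflaton lines. It vanishes at the root, and its outgoing derivatives sum to zero at every other vertex. The torsional rigidity $T$ is the integral of $w$ over the waterfall lines:
$$T(s)=\frac1{12}\sum_{e\in\chi}s_e^3+q^{\mathsf T}K^{-1}q,\qquad q_v=\frac12\sum_{e\in\chi,\ e\ni v}s_e .\tag{7}$$
Here $K$ is the graph Laplacian with weights $1/s_e$ and the root deleted. A line with both ends at $v$ counts twice in $q_v$.

Our first result, derived in Appendix A, is that for every graph and every real $t$
$$\boxed{\,I_G(t)=\frac1{(4\pi)^{dL/2}}\int_0^\infty\prod_e ds_e\;U^{-d/2}\exp\big[\,t\ell-m^2\ell_\varphi-T(s)\big].}\tag{8}$$
The integral converges for spacetime dimension $d<2$ and is continued analytically from there.

Without $T$, this is the Euclidean amplitude for constant mass squared $-t$. It diverges at large $s$ when $t>0$, and its continuation in $t$ produces the complex potential of [2]. The factor $e^{-T}$ removes the divergence. In Appendix B we prove
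$$T\ge\frac{\ell^3}{12L^2},\qquad\text{and hence}\qquad t\ell-T\le\frac43Lt^{3/2}\quad(t>0).\tag{9}$$
The bound of [15] has the number of lines in place of $L$, which is too weak to give the growth rate.

It follows (Appendix C) that **at every loop order the renormalized variance is an entire function of $t$, real for real $t$.** The separate EFT regimes of [2] for positive, zero and negative $M_{\rm eff}^2$ are parts of one analytic expression.

### 3.2 Through the critical point

At one loop $U=s$ and $T=s^3/12$. Subtracting the pole gives the one-loop variance $\sigma$:
$$16\pi^2\sigma(t)=-c_0+c_1t+\int_0^\infty\frac{ds}{s^2}\,e^{-s^3/12}\big(e^{ts}-1-ts\big),\tag{10}$$
$$c_0=\frac{\Gamma(2/3)}{12^{1/3}}\approx0.591,\qquad c_1=\log\frac{\Lambda^2}{\mu^2}+\frac{\log12+2\gamma}3 .$$
The limits of (10) are
$$\sigma\simeq\frac{|t|}{16\pi^2}\Big(\log\frac{|t|}{\Lambda^2}-1\Big)\quad(t\to-\infty),\qquad\sigma\simeq\frac{e^{\frac43t^{3/2}}}{2(8\pi)^{3/2}t^{5/4}}\quad(t\to+\infty).\tag{11}$$
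The first is the Coleman–Weinberg force. The second is the familiar tachyonic growth [3, 4, 6]. It comes from a saddle at $s=2\sqrt t$, which does not exist in the constant-mass approximation.

The order-$\lambda$ graph is evaluated in Appendix D. At the critical point, where the effective potential cannot be used, the result is
$$\langle\chi^2\rangle_{t=0}=-\frac{c_0\mu^2}{16\pi^2}\Big[1-\frac{3\lambda}{16\pi^2}\Big(\frac53\log\frac{\Lambda^2}{\mu^2}+2.48\Big)+O(\lambda^2,b^2)\Big].\tag{12}$$

### 3.3 Emergence of the classical approximation

Let $\mathcal T$ be a spanning tree that contains all inflaton lines. Cutting the $L$ lines outside $\mathcal T$ leaves $2L$ loose ends. For $e\in\mathcal T$, let $n_e$ be the number of loose ends that $e$ separates from the root.

Our second result, derived in Appendix C, is that as $t\to\infty$ at fixed $G$ and $m$, the finite part of $I_G$ in four dimensions is
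$$\boxed{\,I_G=\sigma^L\sum_{\mathcal T}\ \prod_{e\in\mathcal T\cap\chi}\frac1{(n_e^2-1)t}\ \prod_{e\in\varphi}\frac1{n_e^2t+m^2}\ \big[1+O(t^{-3/2})\big].}\tag{13}$$
Pole parts and counterterms are exponentially smaller.

These factors are classical propagators. With $D=A\,\partial_A$, consider
$$t(D^2-1)X=-2bXY-\lambda X^3,\qquad(tD^2+m^2)Y=-bX^2,\tag{14}$$
where $X=A+O(A^3)$ and $Y=O(A^2)$. These are the homogeneous classical equations for $\chi$ and $\varphi$, with the mass frozen and $A$ the amplitude of the growing mode. Iterating them generates the rooted trees with the weights in (13).

A Wick contraction together with a choice of $\mathcal T$ is the same thing as a tree contraction together with a pairing of its $2L$ loose ends. There are $(2L-1)!!$ pairings. Summing the leading terms (13) over graphs therefore gives
$$\langle\chi^2\rangle_{L\text{ loops}}\simeq(2L-1)!!\,\sigma^L\,[A^{2L}]X(A)^2,\tag{15}$$
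where $[A^{2L}]$ denotes the Taylor coefficient. At every order, the quantum variance approaches the average of the classical solution over a Gaussian amplitude of variance $\sigma$.

For graphs without inflaton lines, (14) is solved by $X=A/(1+\lambda A^2/8t)$, the tachyonic analogue of Brown's solution [16]. Then
$$\langle\chi^2\rangle_{L\text{ loops}}\simeq L\,(2L-1)!!\,\Big(-\frac\lambda{8t}\Big)^{L-1}\sigma^L .\tag{16}$$
With inflaton lines included and $m^2\ll t$, the first two orders are
$$\langle\chi^2\rangle\simeq\sigma-\frac34\Big(\lambda-\frac{b^2}{2t}\Big)\frac{\sigma^2}t+\dots\tag{17}$$

For graphs with inflaton lines, the error in (13) is not uniform as $m\to0$. Such graphs include the response of the inflaton over times of order $1/m$ before the crossing, when (5) is no longer accurate. Below we fix the actual position and speed at $t=0$, and use these graphs only to estimate the next correction.

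## 4 Slow roll during the waterfall

### 4.1 The backreaction

Let $\Delta(t)$ be the fractional change in the inflaton speed that the fluctuations cause after the crossing. As in [2], we evaluate the force on the unperturbed trajectory. Friction is negligible for $Ht\ll1$, so (3) and (4) give
$$\Delta(t)=2b^2\int_0^tdt'\,\langle\chi^2\rangle .\tag{18}$$
Keeping the graphs without inflaton lines, this is the complete term of first order in $b^2$, to all orders in $\lambda$. It depends on $m$ only through $\mu$. We take the couplings at $\Lambda\sim\mu$.

The one-loop term is
$$\Delta_1=\alpha\Big[-c_0t+\frac{c_1t^2}2+\int_0^\infty\frac{ds}{s^3}e^{-s^3/12}\Big(e^{ts}-1-ts-\frac{t^2s^2}2\Big)\Big],\qquad\alpha\equiv\frac{g^2M^2}{8\pi^2\mu^2}.\tag{19}$$
At late times $\Delta_1\simeq b^2\sigma/\sqrt t$.

The geometry is unaffected. The fluctuations add about $t\sigma\simeq4t^{3/2}v^2\Delta_1$ to $\rho+p$. So $H$ changes by a fraction of order $\epsilon Ht(1+t^{3/2}\Delta_1)$, where $\epsilon$ is the slow-roll parameter at the crossing.

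### 4.2 The constraints

**Reaching the classical regime.** The long modes are classical when $n\equiv|f_0\dot f_0|\simeq\frac12e^{\frac43t^{3/2}}$ is large [3]. From (11),
$$\Delta_1\simeq\frac{\sqrt{2\pi}}4\,\alpha\,n\,t^{-7/4}.\tag{20}$$
If $\alpha\ll1$, then $n$ can grow to order $1/\alpha$ before the inflaton is disturbed. If $\alpha\gtrsim1$, then (19) is of order one while $n$ is still of order one. Hence the fluctuations become classical before they backreact if and only if
$$\alpha\ll1,\qquad\text{in slow roll}\qquad\frac mg\gg0.046\,\sqrt{gMH}.\tag{21}$$
The right-hand side is smaller than that of (1) by the factor $0.33\sqrt{gH/M}$.

Two effects account for the difference. Equation (1) sets $|M_{\rm eff}|\approx M$, whereas the fluctuations grow at $|M_{\rm eff}|\sim\mu$. It also assumes that the speed adjusts instantly to the force, which actually takes a Hubble time. For the same reason, when the quantum and classical forces are equal, the point at which [6] ends the linear era, $\Delta_1$ is only $3H/(2\mu\sqrt t)$.

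**Reaching the inflection point.** The EFT of [2] is meant to hold up to the inflection point of the waterfall potential. For the fluctuations this is $\xi=1$, where
$$\xi\equiv\frac{3\lambda\sigma}{|M_{\rm eff}^2|}.$$
Take $\lambda\to0$ at fixed $\xi$, so that $t\to\infty$ and (16) becomes exact at each order. The time integral in (18) divides the $L$-loop term by $2L\sqrt t$, and we obtain
$$\Delta\simeq\frac{b^2\sqrt t}{3\lambda}\,W(\xi),\qquad W(\xi)=\xi\sum_{L\ge1}(2L-1)!!\,\Big(-\frac\xi{24}\Big)^{L-1}.\tag{22}$$
The Borel sum of this series is
$$W(\xi)=\xi\int_{-\infty}^\infty\frac{dz}{\sqrt{2\pi}}\,\frac{z^2e^{-z^2/2}}{1+\xi z^2/24},\qquad\xi\Big(1-\frac\xi8\Big)\le W\le\xi .\tag{23}$$
We have derived every coefficient in (22). We do not prove that (23) is also the limit of the non-perturbative theory.

Nothing singular happens at $\xi=1$. There $W\approx0.90$, so all higher loops together change the backreaction by about ten percent. The inflaton therefore keeps its classical speed up to the inflection point if and only if
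$$\Delta_s\equiv0.30\,\frac{g^2M^2}{\lambda\mu^2}\sqrt{t_s}\ll1,\qquad\text{in slow roll}\qquad\frac mg\gg0.49\,\frac{t_s^{3/8}}{\lambda^{3/4}}\sqrt{gMH}.\tag{24}$$
Here $t_s\simeq(\frac34\log\lambda^{-1})^{2/3}$ solves $\xi=1$. The scalings in (21) and (24) can be anticipated from the linear theory. What (13) adds is the size of every higher loop.

By (13), each inflaton line costs a factor of order $b^2\sigma/t^2\simeq\Delta_1/t^{3/2}$. These graphs are thus a small correction while $\Delta\lesssim1$.

### 4.3 The approach to the critical point

The conditions on $\alpha$ and $\Delta_s$ involve the actual crossing speed and hold for any inflaton potential. Their slow-roll forms also require that loops have not changed the speed beforehand.

To check this, insert the first limit of (11) into (3), now keeping friction, with $m\ll H$. The fractional change at the crossing is
$$\frac{2g^2M^2}{\mu^3}\int_0^\infty du\,e^{-3Hu}\sigma(-u)=\frac\kappa9\Big(\log\frac{\mu^3}{3H\Lambda^2}-\gamma\Big),\qquad\kappa\equiv\frac{g^2M^2}{8\pi^2H^2}.\tag{25}$$
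This is the usual radiative $\eta$ problem, and it compares $gM$ with $H$ rather than with $m$.

Since $\alpha=\kappa H^2/\mu^2$, any fast waterfall with $\kappa\lesssim1$ satisfies (21) automatically. In that case a classical stage imposes no further lower bound on the inflaton mass.

## 5 Examples

We evaluate the formulas above in units $m_{\rm Pl}=1$, with $H^2=M^4/(12\lambda)$ and the slow-roll crossing speed. Sets A and B are Eqs. (31) and (33) of [2]. Condition (1) holds when $R\equiv4\sqrt\pi\,m/(gM)$ exceeds one.

| Set | $\lambda$ | $g$ | $M$ | $m$ | $R$ | $\mu/H$ | $\alpha$ | $\Delta_s$ |
|---|---|---|---|---|---|---|---|---|
| A | $10^{-1}$ | $10^{-1/2}$ | $10^{-7}$ | $10^{-16}$ | $2\times10^{-8}$ | $2\times10^3$ | $3\times10^4$ | $\gg1$ |
| B | $10^{-8}$ | $10^{-4}$ | $10^{-7}$ | $9.9\times10^{-12}$ | $7$ | $98$ | $2\times10^{-7}$ | $10^3$ |
| C | $10^{-4}$ | $10^{-9}$ | $10^{-10}$ | $10^{-21}$ | $0.07$ | $10^4$ | $2\times10^{-11}$ | $10^{-5}$ |

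Set A fails (21), so here we agree with [2] that the classical approximation is spoiled.

Set B satisfies (1) and is presented in [2] as a case in which the fluctuations stay under control. They do become classical, but $\Delta_1$ reaches one at $t\approx6$, when $\xi\approx10^{-3}$ and $Ht\approx0.06$. They drive the inflaton long before the inflection point, so (1) is not sufficient for small backreaction.

Set C violates (1) by a factor of 14. Yet the fluctuations change the speed by only about $10^{-5}$ between the crossing and the inflection point, and the earlier change (25) is about $10^{-3}$. So (1) is not necessary.

## 6 Conclusions

For a fast waterfall, the real-time loop expansion has a closed form. The time dependence of the mass enters each graph only through its torsional rigidity. This makes the force on the inflaton real and analytic at the critical point, and at late times it selects the classical tree expansion at every order.

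Two constraints replace (1). Condition (21) decides whether a classical stage exists. Condition (24) decides whether the inflaton keeps its speed until the inflection point. The results hold order by order in perturbation theory. A non-perturbative error bound and an extension to the mild waterfall remain open.

## A Derivation of the Feynman rules

**Rotating the contour.** Fix the spatial momenta of all lines. The in-in contour comes in along $t+re^{i\theta}$ and leaves along $t+re^{-i\theta}$, with $\theta$ just below $\pi$ and the root at the tip. Each vertex carries $-i\int dt'$.

A waterfall line is $f_k(t_>)\bar f_k(t_<)$, where $t_>$ is the later point on the contour and $\bar f_k(z)=\overline{f_k(\bar z)}$. An inflaton line is $e^{-i\omega(t_>-t_<)}/2\omega$, with $\omega^2=k^2+m^2$.

These functions are entire. For large $|z|$ with $|\arg(k^2-z)|<2\pi/3$, the Airy asymptotics give
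$$f_k,\ \bar f_k\ \propto\ (k^2-z)^{-1/4}\exp\big[\pm\tfrac{2i}3(k^2-z)^{3/2}\big].$$
So for $\pi/3<\theta<\pi$, each line decays at least exponentially with the distance between its ends along the contour, locally uniformly in $\theta$. Since $G$ is connected, the integrand decays exponentially in all vertex times.

Fix an ordering of the vertices, and write their times on the two rays as $t+\zeta r_j$ and $t+\zeta'r_j'$. The integral over this ordering, Jacobians included, is holomorphic in $\zeta$ and $\zeta'$. It is unchanged when either is multiplied by a positive number, so it is constant. We may therefore set $\theta=\pi/2$.

The contour is now $t'=t-i\tau$ with $\tau\in\mathbb R$. Each vertex carries $-\int d\tau$, as in Euclidean theory.

**The propagator.** By the Wronskian of (6), a waterfall line is a Green function of $-\partial_\tau^2+k^2-t+i\tau$ that is bounded in $\tau$. It is the only bounded one, because $f_k$ grows at one end of the line and $\bar f_k$ at the other.

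Direct differentiation shows that the heat kernel of $-\partial_\tau^2+i\tau$ is
$$h_s(\tau,\tau')=\frac1{\sqrt{4\pi s}}\exp\Big[-\frac{(\tau-\tau')^2}{4s}-\frac{is(\tau+\tau')}2-\frac{s^3}{12}\Big].$$
The integral $\int_0^\infty ds\,e^{(t-k^2)s}h_s$ converges for all $t$ and is a bounded Green function. It therefore equals the waterfall line. An inflaton line has the ordinary Schwinger representation.

**The integrals.** All integrals over $s_e$ and the vertex times converge absolutely, so their order can be exchanged. The vertex times appear in the exponent as $-\frac14\tau^{\mathsf T}K\tau-iq^{\mathsf T}\tau$. The matrix-tree theorem gives $U=\det K\prod_es_e$, so the Gaussian integral yields
$$(4\pi)^{-L/2}\,U^{-1/2}\,e^{-q^{\mathsf T}K^{-1}q}.$$
The spatial loop momenta contribute $(4\pi)^{-(d-1)L/2}U^{-(d-1)/2}$. Together these give (8), with $T$ as in (7).

Finally, the function $w$ takes the vertex values $K^{-1}q$. On each line it interpolates them linearly, with an added $x(s_e-x)/2$ on waterfall lines. Integrating it over the waterfall lines gives (7).

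## B The torsion inequality

The Dirichlet and Thomson principles give
$$T=\max_\psi\Big[2\int_\chi\psi-\int_G\psi'^2\Big]=\frac1{12}\sum_{e\in\chi}s_e^3+\min_j\sum_es_ej_e^2 .\tag{26}$$
Here $\psi$ vanishes at the root, and the unique maximizer is $w$. The flow $j$ carries the charges $q_v$ to the root. The second form shows that $T$ extends continuously to $s_e\ge0$, with lines of zero length contracted. It also shows that $T$ is non-decreasing in the inflaton lengths.

**The bound.** Let $r(x)$ be the distance from the root, with inflaton lines counted as having zero length. Choose a spanning tree of shortest paths. On each of the $L$ remaining lines, take a point where $r$ is largest. Join it to the root by two paths that leave it in opposite directions and continue through the tree.

Along each of these $2L$ paths $r$ is monotonic. Every vertex other than the root has degree at least three, so each tree line lies on at least two paths. In particular, the paths cover $G$.

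Let $N(r)$ be the number of points on waterfall lines at distance $r$. Then $1\le N\le2L$ for almost every $r<r_{\max}$. Put $\nu(r)=\int_r^{r_{\max}}N\,dr'$, so that $\nu(0)=\ell$. In (26) take $\psi=F(r)$ with $F(0)=0$ and $F'=\nu/N$. This gives
$$T\ge\int\frac{\nu^2}N\,dr\ge\frac1{4L^2}\int\nu^2N\,dr=\frac{\ell^3}{12L^2}.$$
Maximizing $t\ell-\ell^3/12L^2$, at $\ell=2L\sqrt t$, gives the second part of (9).

**Equality.** Suppose equality holds with $\ell>0$. Then $N=2L$ almost everywhere, so the paths have equal length and do not overlap. Hence all waterfall lines in the tree have zero length, and the $L$ lines outside it are waterfall lines of length $\ell/L$.

Equality also requires $\psi=w$, so $w$ is constant on inflaton lines. But the vertex conditions force a flux $n_e\ell/2L\neq0$ through each tree line. The inflaton lines therefore have zero length too. Conversely, every such configuration gives equality.

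Thus the maxima of $t\ell-T$ correspond one-to-one to the trees $\mathcal T$ of Section 3.3. At each maximum, $s_e=0$ on $\mathcal T$ and $s_e=2\sqrt t$ elsewhere. Such trees exist, because no two inflaton lines share a vertex.

## C Renormalization and late times

**Analyticity.** Split (8) into Hepp sectors [17]. In the sector $s_1\le\dots\le s_E$, write $s_j=\beta_j\cdots\beta_E$, with $0\le\beta_j\le1$ for $j<E$. Then $U$ is a monomial times a polynomial in $\beta_1,\dots,\beta_{E-1}$ that is at least one.

Each entry of $K^{-1}$ is a sum of monomials of spanning two-forests, divided by $U$. Each such monomial is a spanning-tree monomial times one length, so it is divisible by the leading monomial of $U$. Hence $T$ is $\beta_E^3$ times a function that is smooth on the closed cube.

The continuation to $d=4$ takes finitely many integrations by parts in the $\beta_j$. Each Laurent coefficient is then a finite sum of integrals of $e^{t\ell-m^2\ell_\varphi-T}$, over the sector or its faces. The other factors are integrable logarithms and smooth functions that grow at most polynomially in $t$ and $\beta_E$.

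By (9) and $m>0$, these integrals converge locally uniformly for complex $t$. Each coefficient is therefore entire, and real for real $t$. For $t\ge1$ it is bounded by a polynomial times $e^{\frac43Lt^{3/2}}$.

**Counterterms.** We use the standard locality of ultraviolet counterterms [18]. By power counting, they are those of the constant-mass theory with $M_{\rm eff}^2=-t+2b\varphi$. They redefine $\mu,m,b,\lambda$ and the origin of $t$, rescale $\chi$, and shift $\varphi$ by a linear function of time. They also rescale the operator $\chi^2$ and add to it multiples of $M_{\rm eff}^2$ and $b^2$.

Their contribution at $L$ loops thus consists of lower-loop graphs, differentiated with respect to parameters and multiplied by polynomials in $t$. The bound above also covers graphs rooted at $\varphi$, since Appendix B does not use the degree of the root. So this contribution is entire and is bounded by a polynomial times $e^{\frac43(L-1)t^{3/2}}$.

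**Late times.** Put $s=\sqrt t\,x$, so that
$$t\ell-T=t^{3/2}\big[\ell(x)-T(x)\big].$$
Use a smooth partition of unity in $x$ to isolate small neighbourhoods of the maxima found in Appendix B.

Outside these neighbourhoods, $\ell(x)-T(x)\le\frac43L-\eta$ for some $\eta>0$. This follows by compactness: large $\ell$ is excluded by (9), and the inflaton lengths can be capped because $T$ is monotonic in them. The preceding estimate then shows that this region is exponentially subleading.

Near the maximum belonging to $\mathcal T$, the polynomial $U$ does not vanish. There is no pole there, and we can set $d=4$. Write $s_{\mathcal T}$ for the total length of the tree. In the second form of (26) the flow runs through the tree at leading order, so
$$U=\prod_{f\notin\mathcal T}s_f\,\big[1+O(s_{\mathcal T}/\ell)\big],\qquad T=\sum_{f\notin\mathcal T}\frac{s_f^3}{12}+\sum_{e\in\mathcal T}s_eJ_e^2+O(s_{\mathcal T}^2\,\ell).$$
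Here $J_e$ is the sum of $s_f/2$ over the loose ends beyond $e$. At the maximum $J_e=n_e\sqrt t$, with $n_e\ge2$.

We now apply Laplace's method with large parameter $t^{3/2}$. Each line outside the tree has a non-degenerate maximum and gives
$$\frac1{16\pi^2}\int ds\,s^{-2}e^{ts-s^3/12}\simeq\sigma .$$
Each tree line has an endpoint maximum. It gives $\int_0^\infty ds\,e^{-(n_e^2-1)ts}$ for a waterfall line, and $\int_0^\infty ds\,e^{-(n_e^2t+m^2)s}$ for an inflaton line. The relative corrections are $O(t^{-3/2})$. Summing over the maxima proves (13).

## D The two-loop graph

The order-$\lambda$ term is $-3\lambda I_2$. The graph has lines $s_1,s_2$ from the root to a vertex, and a loop $s_3$ at that vertex. Put $s_3=y\ell$ and $s_{1,2}=\frac12(1\pm u)(1-y)\ell$. Then (7) and (8) give
$$I_2=\frac1{(4\pi)^d}\int_0^\infty d\ell\,\ell^{2-d}e^{t\ell}\int_0^1dy\,\frac{(1-y)^{1-d/2}}{y^{d/2}}\int_0^1du\,\exp\Big(-\frac{\ell^3}{12}\big[1-3y(1-y)u^2\big]\Big).\tag{27}$$

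As a check, take $d=1$ and $t\to-\infty$. Then (27) gives $I_2=1/(8t^2)-7/(32|t|^5)+\dots$. The same terms follow from the real-time WKB series
$$|f|^2=\frac1{2\omega}+\frac{(\omega^2)''}{16\omega^5}-\frac{5[(\omega^2)']^2}{64\omega^7}+\dots,$$
with $\omega^2=-t+3\lambda|f|^2$, expanded to first order in $\lambda$.

Now set $d=4-2\varepsilon$ and $t=0$. Including the $\overline{\rm MS}$ factor, the one-loop graph is $P(\varepsilon)/16\pi^2$, where
$$P(\varepsilon)=\tfrac13\,(\Lambda^2e^\gamma)^\varepsilon\,12^{(\varepsilon-1)/3}\,\Gamma\Big(\frac{\varepsilon-1}3\Big),\qquad P(0)=-c_0 .$$
Expanding (27) in $u^2$, and writing $(x)_j$ for the rising factorial, gives
$$(16\pi^2)^2I_2=P(2\varepsilon)\sum_{j\ge0}\frac{3^j\big(\frac{2\varepsilon-1}3\big)_j\,B(j+\varepsilon,\,j-1+\varepsilon)}{j!\,(2j+1)}=P(2\varepsilon)\Big[\frac5{3\varepsilon}-\frac43-\Sigma+O(\varepsilon)\Big].$$
The pole comes from $j=0,1$. The remaining terms sum to $-\Sigma$, where
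$$\Sigma=\sum_{j\ge2}\frac{2\cdot5\cdots(3j-4)\;(j-2)!}{j\,(2j+1)\,(2j-2)!}\approx0.13 .$$

Let $a=3\lambda/16\pi^2$. The mass counterterm multiplies both $\mu^3$ and the operator $\chi^2$ by $Z=1+a/\varepsilon$. It therefore multiplies the one-loop graph by $Z^{(5-2\varepsilon)/3}$. The poles cancel, which is a second check of (8). What remains is
$$16\pi^2\langle\chi^2\rangle=-c_0\Big\{1-a\Big[\frac53\frac{P'(0)}{P(0)}-\frac23-\Sigma\Big]\Big\}.$$
Since $P'(0)/P(0)\approx\log\Lambda^2+1.966$, this is (12).

## References

1. A. Linde, Phys. Rev. D 49 (1994) 748.
2. J.-O. Gong and M. Mylova, arXiv:2202.13882.
3. T. Asaka, W. Buchmüller and L. Covi, hep-ph/0104037.
4. E. J. Copeland, S. Pascoli and A. Rajantie, hep-ph/0202031.
5. J. García-Bellido, M. García Pérez and A. González-Arroyo, hep-ph/0208228.
6. D. H. Lyth, arXiv:1012.4617.
7. J.-F. Dufaux, G. Felder, L. Kofman and O. Navros, arXiv:0812.2917.
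8. J. Baacke and A. Heinen, Phys. Rev. D 69 (2004) 083523.
9. K. Kainulainen, S. Nurmi and O. Väisänen, arXiv:2606.02039.
10. D. T. Son, hep-ph/9601377.
11. G. Aarts and J. Berges, Phys. Rev. Lett. 88 (2002) 041603.
12. E. J. Weinberg and A. Wu, Phys. Rev. D 36 (1987) 2474.
13. S. R. Behbahani and D. Green, arXiv:1207.2779; D. Green, M. Lewandowski, L. Senatore, E. Silverstein and M. Zaldarriaga, arXiv:1301.2630.
14. J. E. Avron and I. W. Herbst, Commun. Math. Phys. 52 (1977) 239.
15. D. Mugnolo and M. Plümer, arXiv:2112.00782.
16. L. S. Brown, Phys. Rev. D 46 (1992) R4125.
17. K. Hepp, Commun. Math. Phys. 2 (1966) 301.
18. J. C. Collins, *Renormalization*, Cambridge University Press (1984).
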